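\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\dminus}{\mathbin{\dot{-}}}
\newcommand{\vp}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\cc}{\mathcal}
\newcommand{\fk}{\mathfrak}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\TF}{T_{FPL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Pseudofinite partition lattices]{Pseudofinite partition lattices: sharp selector estimates, expanders, and universal sofic groups}
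\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the two main estimates of Contreras-Mantilla and Sinclair for pseudofinite partition lattices: we find the optimal comparison between the lattice metric and the Hausdorff metric on sets of selectors, and we show that approximate modularity can be tested against two partitions. We then prove that Bj\"orner's continuous partition lattice is not pseudofinite, that no pseudofinite partition lattice has property $\Gamma$, and that ultraproducts of partition lattices are classified by the corresponding universal sofic groups.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of finite structures can often be sent to a limit in two ways. One may embed each structure in a larger one and complete the union, or one may pass to an ultraproduct. For the lattices $P_n$ of partitions of an $n$-element set, the first route was taken by Bj\"orner \cite{Bj} and Bj\"orner and Lov\'asz \cite{BL}. It leads to the continuous partition lattice $\Pi_\infty$, which Haiman \cite{Haiman} realized by measurable partitions. Related limits of matroids are studied in \cite{BBLT, Lovasz}. The second route was opened by Contreras-Mantilla and Sinclair \cite{CS}, who treat $P_n$ with its normalized rank metric as a metric structure in the sense of \cite{BBHU}. The sentences true in every $P_n$ form a theory $\TF$, whose models they call pseudofinite partition lattices.

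Their analysis rests on two estimates. The first, \cite[Proposition 6.5]{CS}, bounds the distance from $x$ to the modular elements by $48\sup_y\vp(x,y)$, where the formula $\vp$ measures the failure of modularity for a pair. The second and culminating one, \cite[Proposition 6.35]{CS}, recovers an element $x$ from its set $\G(x)$ of modular complements, or selectors, through the inequality $d(x,y)\le 4\,\dH(\G(x),\G(y))$. We know of no later improvement of either. In this paper we strengthen both, and we answer five questions posed in \cite{CS}.

Section \ref{sec:prelim} collects the background, and Section \ref{sec:partition} contains the estimates. For selectors we obtain a complete answer (Theorem \ref{thm:selectors}). In every pseudofinite partition lattice,
\[
\max\Bigl\{\tfrac13\,d(x,y),\ \bigl||x|-|y|\bigr|\Bigr\}\ \le\ \dH(\G(x),\G(y))\ \le\ d(x,y),
\]
and in an infinite ultraproduct every triple of values in $[0,1]$ allowed by these inequalities occurs. In particular the optimal constant is $3$. The proof starts from the formula for the Hausdorff distance in \cite[Proposition 6.30]{CS}. We recognize it as a total domination problem, so that a theorem of Cockayne, Dawes and Hedetniemi \cite{CDH} can replace the matching argument of \cite{CS}.

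For modularity we lower the constant from $48$ to $9$ (Theorem \ref{thm:nine}); we do not claim that $9$ is optimal. More importantly, we remove the supremum. For $n\ge L^2$ there are two explicit partitions $u,v\in P_n$ such that every $y\in P_n$ lies within
\[
\frac2L+(L+4)\bigl(\vp(u,y)+\vp(v,y)\bigr)
\]
of a modular element (Theorem \ref{thm:grid}). It follows that no pseudofinite partition lattice has property $\G$, which answers \cite[Question 6.47]{CS}. No bounded number of test partitions allows the additive error to be dropped (Proposition \ref{prop:no-finite}), which answers \cite[Question 6.49]{CS}.

In Section \ref{sec:bjorner} we turn to $\Pi_\infty$. Property $\G$ was introduced in \cite{CS} by analogy with von Neumann algebras, where it separates the hyperfinite II$_1$ factor from matrix ultraproducts \cite{FHS}. We show that $\Pi_\infty$ does not have it either. Nevertheless, $\Pi_\infty$ is not pseudofinite (Theorem \ref{thm:bjorner}). To see this we use the two-partition test to write the familiar conflict between expansion and hyperfiniteness as a single $\forall\exists$ sentence. These results answer \cite[Questions 6.46 and 6.40]{CS}.

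Section \ref{sec:sofic} uses selectors for a different kind of reconstruction. Two infinite ultraproducts of partition lattices are isomorphic exactly when the corresponding metric ultraproducts of symmetric groups are (Theorem \ref{thm:sofic}). Alekseev and Thom \cite{AT1} showed that these groups have continuum many theories. Hence so do pseudofinite partition lattices, which answers \cite[Question 6.44]{CS}. Transferring their theorem by reconstructing the group is also the strategy of their recent work on matrix algebras \cite{AT2}; see also Ando and Goldbring \cite{AG} for that setting.

\section{Metric Lattices and Their Model Theory}\label{sec:prelim}

We keep the notation of \cite{CS}. The join is written $x+y$ and the meet $xy$. Each lattice below has a strictly increasing submodular rank function $|\cdot|$ with $|0|=0$ and $|1|=1$, and it is complete in the metric
\[
d(x,y)=2|x+y|-|x|-|y|.
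\]
The join is $1$-Lipschitz in each variable. We regard these lattices as structures in the continuous language $\{+,0,1\}$, and the word ``formula'' includes definable predicates.

A pair $(x,y)$ is \emph{modular} if $|x+y|+|xy|=|x|+|y|$. By \cite[Proposition 3.21]{CS}, this happens exactly when
\[
\vp(x,y):=\inf_z\max\bigl\{(|x|+|y|)\dminus(|x+y|+|z|),\ d(x+z,x),\ d(y+z,y)\bigr\}
\]
vanishes. Put $\psi(x):=\sup_y\vp(x,y)$. The zero set of $\psi$ in $\cc M$ is the closed set $\mu(\cc M)$ of \emph{modular elements}. A \emph{selector} of $x$ is a modular complement of $x$, and $\G(x)$ is the set of these. For modular $s$ we have $d(s,x)=|s+x|-|sx|$, so
\begin{equation}\label{eq:selector}
\G(x)=\{s\in\mu(\cc M): d(s,x)=1\}.
\end{equation}

For $n\ge2$, let $P_n$ be the lattice of partitions of $[[n]]=\{1,\dots,n\}$, ordered by refinement. We write $\#x$ for the number of blocks of $x$, and we put $r(x)=n-\#x$ and $|x|=r(x)/(n-1)$. A block is \emph{nontrivial} if it has at least two points, and $[x]$ is the number of nontrivial blocks. The set $\Sg_n$ of \emph{singular} partitions, those with $[x]\le1$, equals $\mu(P_n)$, and
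\begin{equation}\label{eq:dist}
d(x,\Sg_n)=\frac{[x]\dminus1}{n-1};
\end{equation}
see \cite[Corollary 6.6 and Lemma 6.3]{CS}. The distance is attained by merging all the nontrivial blocks of $x$.

The theory $\TF$ consists of the sentences that vanish in every $P_n$. The set $\mu$ is definable in $\TF$ \cite[Lemma 6.13]{CS}. Thus $d(\cdot,\mu)$ is a formula, and quantifiers may range over $\mu$.

\begin{lem}\label{lem:transfer}
A non-strict inequality between formulas that is valid in every $P_n$ is valid in every model of $\TF$. If it is valid in $P_n$ for all large $n$, then it is valid in every infinite model.
\end{lem}

\begin{proof}
Using $\dminus$, suprema and uniform approximation, we reduce to the vanishing of a sentence $\sigma$. The first assertion is then the definition of $\TF$. For the second, note that
\begin{equation}\label{eq:kappa}
\kappa_N:=\sup_{w_0,\dots,w_N}\ \min_{i<j}d(w_i,w_j)
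\end{equation}
vanishes exactly in structures with at most $N$ elements. So $\min\{\sigma,\kappa_N\}\in\TF$ for large $N$, while $\kappa_N>0$ in an infinite model.
\end{proof}

\section{Partition Lattices}\label{sec:partition}

\subsection{Finite partition lattices}

\begin{notation}
For nonempty $S\subseteq[[n]]$, let $s_S$ be the partition whose blocks are $S$ and the singletons outside $S$, and let $s_\emptyset=0$. Let $i(x,S)$ be the number of blocks of $x$ that meet $S$. For $S\ne\emptyset$,
\begin{equation}\label{eq:join}
r(s_S)=|S|-1,\qquad r(x+s_S)=r(x)+i(x,S)-1.
\end{equation}
We put $\beta(x,y):=r(x)+r(y)-r(x+y)$ and $\Phi:=(n-1)\vp$. Thus $\Phi(x,y)$ is the least $t\ge0$ for which some $z\in P_n$ satisfies
\begin{equation}\label{eq:witness}
r(z)\ge\beta(x,y)-t,\qquad r(x+z)-r(x)\le t,\qquad r(y+z)-r(y)\le t.
\end{equation}
Such a $z$ will be called a \emph{witness}.
\end{notation}

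\begin{lem}\label{lem:merge}
Let $x\le y$ in $P_n$ and $k=r(y)-r(x)$. At most $k$ blocks of $y$ are not blocks of $x$, at most $2k$ blocks of $x$ are not blocks of $y$, and $[x]\le[y]+k$.
\end{lem}

\begin{proof}
Each block of $y$ that is not a block of $x$ is nontrivial and is a union of $h\ge2$ blocks of $x$. The numbers $h-1$ add up to $k$, and all three claims follow.
\end{proof}

The proof of \cite[Proposition 6.5]{CS} tests $x$ against a partition that creates a cycle through each of many pairs of blocks. We use triples of blocks instead, and control all witnesses by one linear inequality.

\begin{thm}\label{thm:nine}
For every $x\in P_n$ we have $\psi(x)\le d(x,\Sg_n)\le 9\,\psi(x)$.
\end{thm}

\begin{proof}
Let $s\ge x$ be a nearest singular partition, and let $y$ be arbitrary. Then $z=sy$ satisfies \eqref{eq:witness} with $t=r(s)-r(x)$. Indeed, $x+z\le s$, $y+z=y$, and $r(z)=\beta(s,y)\ge\beta(x,y)$ by modularity of $s$ and submodularity of $r$. This proves the first inequality.

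For the second we may assume $m:=[x]\ge2$. Choose distinct points $a_j,b_j$ in the $j$th nontrivial block of $x$, and let $W$ be the set of these $2m$ points. Divide $\{1,\dots,m\}$ into $g=\lceil m/3\rceil$ groups of at most three indices. Let $y$ have the blocks $\{a_j:j\in J\}$ and $\{b_j:j\in J\}$ for each group $J$, and singletons outside $W$. Then $r(y)=2(m-g)$ and $r(x+y)-r(x)=m-g$, so
\[
\beta(x,y)=m-g\ge\tfrac23(m-1).
\]
We claim that every $z\in P_n$ satisfies
\begin{equation}\label{eq:linear}
r(z)\le 2\bigl(r(x+z)-r(x)\bigr)+3\bigl(r(y+z)-r(y)\bigr).
\end{equation}
Applied to a witness, this gives $\beta(x,y)\le6\,\Phi(x,y)$. Hence $m-1\le9\,\Phi(x,y)$, and \eqref{eq:dist} finishes the proof.

Suppose that a point outside $W$ lies in a nontrivial block of $z$. Splitting it off lowers both $r(z)$ and $r(y+z)$ by one, and does not raise $r(x+z)$. It therefore suffices to prove \eqref{eq:linear} when all nontrivial blocks of $z$ lie in $W$.

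Call $j$ \emph{closed} if $a_j$ and $b_j$ lie in the same block of $y+z$. If $j$ is closed, the two blocks of $y$ belonging to its group have been merged. Different groups have different blocks, so at most $3(r(y+z)-r(y))$ indices are closed.

Let $B$ be a block of $x+z$ that meets $W$. It contains some number $h_B\ge1$ of the pairs $\{a_j,b_j\}$, of which $\ell_B$ are closed. If $\ell_B=0$, then $B\cap W$ meets at least two blocks of $y+z$, and hence consists of at least two blocks of $z$. In every case, the $2h_B$ points of $B\cap W$ contribute at most $2(h_B-1)+\ell_B$ to $r(z)$. Since $\sum_B(h_B-1)\le r(x+z)-r(x)$, summing over $B$ gives \eqref{eq:linear}.
\end{proof}

In that proof the test partition depends on the partition being tested. We now choose the tests in advance.

\begin{defn}
Let $L\ge2$ be an integer. An \emph{$L$-grid} in $P_n$ is a pair $(u,v)$ such that $uv=0$, all blocks of $u$ and $v$ have at most $L$ points, and $\#u,\#v\le1+(n-1)/L$.
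\end{defn}

An $L$-grid exists whenever $n\ge L^2$. Let $u$ cut $[[n]]$ into consecutive intervals of length $L$, the last possibly shorter, and let $v$ be congruence modulo $\lceil n/L\rceil$.

\begin{thm}\label{thm:grid}
If $(u,v)$ is an $L$-grid in $P_n$, then for every $y\in P_n$
\[
d(y,\Sg_n)\le\frac{[y]}{n-1}\le\frac2L+(L+4)\bigl(\vp(u,y)+\vp(v,y)\bigr).
\]
\end{thm}

\begin{proof}
Let $z_1,z_2$ be witnesses for $t_1=\Phi(u,y)$ and $t_2=\Phi(v,y)$. Put $t=t_1+t_2$ and $N=(n-1)/L$. Since $r(u+y)-r(u)\le\#u-1\le N$, we have $\beta(u,y)\ge r(y)-N$, and likewise for $v$. Hence $r(z_j)\ge r(y)-N-t_j$ for $j=1,2$.

Let $y'=y+z_1+z_2$. By submodularity $r(y')\le r(y)+t$, so
\[
r(y')-r(z_j)\le N+t+t_j.
\]
By Lemma \ref{lem:merge}, all but at most $2N+3t$ blocks of $y'$ are blocks of both $z_1$ and $z_2$.

Let $B$ be a nontrivial block common to $z_1$ and $z_2$. As $uv=0$, it cannot lie both in a block of $u$ and in a block of $v$. So it lies in a block of $u+z_1$ that is not a block of $u$, or in a block of $v+z_2$ that is not a block of $v$. By Lemma \ref{lem:merge}, blocks of these two kinds cover at most $2t_1L+2t_2L$ points. There are therefore at most $tL$ such blocks $B$. Using Lemma \ref{lem:merge} once more,
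\[
[y]\le[y']+t\le2N+(L+4)t.\qedhere
\]
\end{proof}

\begin{remark}
One test is not enough. Given $x$, let $y$ pair off as many points as possible inside each nontrivial block of $x$, and as many singletons of $x$ as possible with each other. Then $(x,y)$ is a modular pair, while $[y]\ge n/3-1/2$.
\end{remark}

Question 6.49 of \cite{CS} asks whether, for some $C$ and $K$, every $P_n$ contains $x_1,\dots,x_K$ with $d(y,\Sg_n)\le C\sum_k\vp(x_k,y)$ for all $y$. This fails even if an error tending to zero with $n$ is allowed.

\begin{prop}\label{prop:no-finite}
For every integer $K\ge1$ and every $C>0$ there is $\varepsilon>0$ with the following property. For all large $n$ and all $x_1,\dots,x_K\in P_n$, some $y\in P_n$ satisfies
\[
d(y,\Sg_n)\ge\varepsilon+C\sum_{k=1}^K\vp(x_k,y).
\]
\end{prop}

\begin{proof}
Let $c^{-1}=K(K+1)2^K$, and fix an integer $A\ge\max\{2,6CK/c\}$. Each point lies in one block of each $x_k$, and one of the $K+1$ intervals $(A^j,A^{j+1}]$, $0\le j\le K$, contains none of these $K$ block sizes. By pigeonhole there are $j$, a set $I\subseteq[[K]]$, and a set $W$ of at least $n/((K+1)2^K)$ points with the following property. The blocks of $x_k$ that meet $W$ have size at most $A^j$ if $k\in I$, and size greater than $A^{j+1}$ if $k\notin I$.

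Greedily choose $W'\subseteq W$ meeting each block of each $x_k$, $k\in I$, at most once. Each chosen point rules out at most $KA^j$ points, including itself, so $|W'|\ge cn/A^j$. Let the nontrivial blocks of $y$ be $\lfloor|W'|/2\rfloor$ disjoint pairs in $W'$. For large $n$ we have $[y]-1\ge cn/(3A^j)$.

If $k\in I$, then $\beta(x_k,y)=0$, so $\Phi(x_k,y)=0$. If $k\notin I$, then $W$ meets at most $n/A^{j+1}$ blocks of $x_k$. Taking $z=y$ in \eqref{eq:witness} gives $\Phi(x_k,y)\le n/A^{j+1}$. Thus $C\sum_k\Phi(x_k,y)\le cn/(6A^j)$, and by \eqref{eq:dist} we may take $\varepsilon=c/(6A^K)$.
\end{proof}

\subsection{Pseudofinite partition lattices}

Following \cite[Definition 6.45]{CS}, a net $(a_\alpha)$ in $\cc M$ is \emph{almost modular} if $\vp(x,a_\alpha)\to0$ for every $x\in\cc M$. The lattice has \emph{property $\G$} if some almost modular net fails to satisfy $d(a_\alpha,\mu(\cc M))\to0$.

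\begin{cor}\label{cor:gamma}
If $\cc M\models\TF$, then $\psi(x)\le d(x,\mu(\cc M))\le9\,\psi(x)$ for all $x\in\cc M$, and $\cc M$ does not have property $\G$.
\end{cor}

\begin{proof}
The inequalities follow from Theorem \ref{thm:nine} and Lemma \ref{lem:transfer}. Let $(a_\alpha)$ be almost modular. If $\cc M$ is finite, then $\psi(a_\alpha)\to0$ and we are done. Otherwise fix $L$. By Theorem \ref{thm:grid} and Lemma \ref{lem:transfer},
\[
\inf_{u,v}\ \sup_y\ \Bigl(d(y,\mu(\cc M))\dminus(L+4)\bigl(\vp(u,y)+\vp(v,y)\bigr)\Bigr)\le\frac2L
\]
holds in $\cc M$. Choosing $u,v$ for which the supremum is at most $3/L$, we obtain $\limsup_\alpha d(a_\alpha,\mu(\cc M))\le3/L$. Now let $L\to\infty$.
\end{proof}

\subsection{Sets of selectors}

We first compute the distance to a set of selectors exactly. For nonempty $S\subseteq[[n]]$, equation \eqref{eq:join} gives
\begin{equation}\label{eq:defect}
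(n-1)\bigl(1-d(s_S,x)\bigr)=\#x+|S|-2\,i(x,S).
\end{equation}
In particular, $s_S\in\G(x)$ if and only if $S$ is a \emph{transversal} of $x$, that is, $S$ has exactly one point in each block. Also $(n-1)\,d(s_S,s_T)=|S\triangle T|$ whenever $S\cap T\neq\emptyset$.

\begin{lem}\label{lem:selector-distance}
Let $\cc M\models\TF$ and $x,y\in\cc M$. Then $\G(x)\neq\emptyset$, and $d(s,\G(x))=1-d(s,x)$ for every $s\in\mu(\cc M)$. Consequently
\begin{equation}\label{eq:haus}
\dH(\G(x),\G(y))=\sup_{s\in\mu(\cc M)}\bigl|d(s,x)-d(s,y)\bigr|.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:selector} and the triangle inequality, $d(s,w)\ge1-d(s,x)$ for each $w\in\G(x)$.

For the converse, first let $s=s_S$ in $P_n$, with $S\neq\emptyset$. Choose a transversal $T$ of $x$ that uses a point of $S$ in every block meeting $S$. Then $|S\triangle T|=\#x+|S|-2i(x,S)$, so $d(s,s_T)=1-d(s,x)$ by \eqref{eq:defect}. By Lemma \ref{lem:transfer}, $\cc M$ satisfies
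\[
\sup_x\ \sup_{s\in\mu}\ \inf_{w\in\mu}\ \max\bigl\{1-d(w,x),\ d(s,w)\dminus(1-d(s,x))\bigr\}=0.
\]
Given $\eta>0$ and $w_0=s$, we can therefore choose $w_1,w_2,\ldots\in\mu(\cc M)$ with
\[
1-d(w_{k+1},x)\le2^{-k}\eta,\qquad d(w_k,w_{k+1})\le1-d(w_k,x)+2^{-k}\eta.
\]
This sequence is Cauchy. Its limit belongs to $\G(x)$ and lies within $1-d(s,x)+4\eta$ of $s$.

Finally, nonempty subsets $A,B$ of a bounded metric space $X$ satisfy $\dH(A,B)=\sup_{s\in X}|d(s,A)-d(s,B)|$. Taking $X=\mu(\cc M)$ gives \eqref{eq:haus}.
\end{proof}

A \emph{total dominating set} in a graph $H$ is a set of vertices that contains a neighbor of every vertex. Its least size is denoted $\gamma_t(H)$. Cockayne, Dawes and Hedetniemi \cite{CDH} proved that
\begin{equation}\label{eq:cdh}
\gamma_t(H)\le 2N/3\quad\text{if $H$ is connected and has $N\ge3$ vertices.}
\end{equation}
The graphs in item (a) of the next proof are the standard extremal examples \cite{BCV}.

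\begin{thm}\label{thm:selectors}
Let $\cc M\models\TF$. For all $x,y\in\cc M$, the numbers
\[
\lambda=\bigl||x|-|y|\bigr|,\qquad h=\dH(\G(x),\G(y)),\qquad\delta=d(x,y)
\]
satisfy
\begin{equation}\label{eq:region}
\max\{\lambda,\ \delta/3\}\le h\le\delta.
\end{equation}
If $\cc M$ is infinite, the triples $(\lambda,h,\delta)$ that occur are dense in the subset of $[0,1]^3$ defined by \eqref{eq:region}. If $\cc M$ is an infinite ultraproduct of finite partition lattices, every triple in that subset occurs.
\end{thm}

\begin{proof}
In \eqref{eq:haus}, the choice $s=0$ gives $\lambda\le h$, and the triangle inequality gives $h\le\delta$. Equation \eqref{eq:haus} also shows that $h$ is a formula in $(x,y)$. So it suffices to prove $\delta\le3h$ in $P_n$.

Let $H$ be the bipartite graph whose two vertex classes are the blocks of $x$ and the blocks of $y$, two blocks being adjacent when they intersect. It has no isolated vertices, and its components correspond to the blocks of $x+y$. Let $\gamma_x$ be the least size of a family of blocks of $y$ such that each block of $x$ meets a member of the family. Define $\gamma_y$ symmetrically. Then $\gamma_t(H)=\gamma_x+\gamma_y$.

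The number $\gamma_x$ is also the minimum of $i(y,S)$ over the transversals $S$ of $x$. For such an $S$, Lemma \ref{lem:selector-distance} and \eqref{eq:defect} give $(n-1)\,d(s_S,\G(y))=\#x+\#y-2i(y,S)$. We recover the formula of \cite[Proposition 6.30]{CS}:
\begin{equation}\label{eq:domination}
(n-1)h=\#x+\#y-2\min\{\gamma_x,\gamma_y\}.
\end{equation}
A component $C$ of $H$ with $N_C$ vertices satisfies $N_C-\gamma_t(C)\ge(N_C-2)/3$. This follows from \eqref{eq:cdh} if $N_C\ge3$, and both sides vanish if $N_C=2$. Hence
\[
(n-1)h\ge\#x+\#y-\gamma_t(H)\ge\sum_C\frac{N_C-2}{3}=\frac{\#x+\#y-2\#(x+y)}{3}=\frac{(n-1)\delta}{3}.
\]

We turn to sharpness. Every bipartite forest with $n$ edges and no isolated vertices arises as $H$ for some $x,y\in P_n$: the points are the edges, and each vertex gives the block of edges incident to it. The quantities $\#x,\#y,\gamma_x,\gamma_y$ are additive over components. We use components of three kinds.
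\begin{enumerate}
\item[(a)] Take a tree with vertex classes of sizes $a,b\ge1$, and attach a new path $p\,p'p''$ at each vertex $p$. The resulting classes have sizes $2a+b$ and $a+2b$. A set dominating either class must contain one of $p,p',p''$ for each $p$, because $p''$ has only the neighbor $p'$, and $p'$ has only the neighbors $p,p''$. Together with \eqref{eq:cdh}, this gives $\gamma_x=\gamma_y=a+b$.
\item[(b)] Take two adjacent vertices and attach leaves to them, so that the classes have sizes $a',b'\ge1$. Here $\gamma_x=\gamma_y=1$.
\item[(c)] Take a single edge. Here $\#x=\#y=\gamma_x=\gamma_y=1$.
\end{enumerate}
Use one component of kind (a), one of kind (b), and enough of kind (c) to reach $n$ edges. This is possible when $3(a+b)+a'+b'-2\le n$. By \eqref{eq:domination}, the resulting pair has
\begin{align*}
(n-1)\lambda&=|a-b+a'-b'|,\\
(n-1)h&=(a+b)+(a'+b')-2,\\
(n-1)\delta&=3(a+b)+(a'+b')-4.
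\end{align*}

Now let $(\lambda,h,\delta)\in[0,1]^3$ be any triple satisfying \eqref{eq:region}. Put $h_1=(\delta-h)/2$ and $h_2=(3h-\delta)/2$. These are nonnegative, with $h_1+h_2=h$ and $3h_1+h_2=\delta\le1$. Write $\lambda=\lambda_1+\lambda_2$ with $0\le\lambda_j\le h_j$. For large $n$ we can choose admissible parameters so that $a+b$, $a-b$, $a'+b'$, $a'-b'$ are within $O(1)$ of $h_1n$, $\lambda_1n$, $h_2n$, $\lambda_2n$, respectively. This gives pairs in $P_n$ whose triples converge to $(\lambda,h,\delta)$. The two sharpness assertions follow from Lemma \ref{lem:transfer} and \L{}o\'s' theorem.
\end{proof}

\begin{remark}
Theorem \ref{thm:selectors} also contains the one-sided estimate of \cite[Proposition 6.35]{CS}, since $d(x,x+y)\le(\delta+\lambda)/2\le2h$. The triple $(1/3,1/3,1)$ shows that the constant $2$ there is optimal.
\end{remark}

\section{Connections with Continuous Partition Lattices}\label{sec:bjorner}

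We recall Bj\"orner's construction \cite{Bj}. Let $\Pi_n\cong P_{n+1}$ be the partition lattice of $\{0,\dots,n\}$. Given $x\in\Pi_n$ and $0\le j<k$, let $x^{(j)}\in\Pi_{kn}$ be the image of $x$ under the injection that fixes $0$ and sends $b\ge1$ to $kb-j$, with all other points left as singletons. The maps
\[
\Pi_n\to\Pi_{kn},\qquad x\mapsto x^{(0)}+\dots+x^{(k-1)},
\]
are compatible, and they preserve joins and normalized rank. We regard them as inclusions. Then $\Pi_\infty$ is the completion of the union of the $\Pi_n$.

If $0\in S$, all images of $s_S\in\Pi_n$ are singular. So $\vp(s_S,\cdot)$ vanishes on a dense subset of $\Pi_\infty$, and
\begin{equation}\label{eq:core}
s_S\in\mu(\Pi_\infty)\quad\text{whenever }0\in S.
\end{equation}

\begin{prop}
The lattice $\Pi_\infty$ does not have property $\G$.
\end{prop}

\begin{proof}
Fix $L\ge2$. Arrange $1,\dots,L^2$ in a square, and let $u,v\in\Pi_{L^2}$ be the partitions into rows and into columns, each with the further block $\{0\}$. Then $(u,v)$ is an $L$-grid in $\Pi_m$ for every multiple $m$ of $L^2$.

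Let $y\in\Pi_m$. Merging all nontrivial blocks of $y$ with the block of $0$ moves $y$ by at most $[y]/m$. By \eqref{eq:core} and Theorem \ref{thm:grid},
\begin{equation}\label{eq:grid-infty}
d(y,\mu(\Pi_\infty))\le\frac2L+(L+4)\bigl(\vp(u,y)+\vp(v,y)\bigr),
\end{equation}
where $\vp$ is computed in $\Pi_m$. We may replace $m$ by $l!\,m$. Since $\vp$ is the infimum of a quantifier-free formula, its values in $\Pi_{l!m}$ decrease to its value in $\Pi_\infty$ as $l\to\infty$. Thus \eqref{eq:grid-infty} holds with $\vp$ computed in $\Pi_\infty$, first for a dense set of $y$ and then for all $y$. Every almost modular net therefore satisfies $\limsup_\alpha d(a_\alpha,\mu(\Pi_\infty))\le2/L$ for all $L$.
\end{proof}

What does distinguish $\Pi_\infty$ is that any finitely many of its elements can be approximately cut in half by a single modular element. To express this, put
\[
\xi(x,s):=\max\Bigl\{\vp(x,s),\ \bigl|\,2|x+s|-|x|-1\bigr|\Bigr\},\qquad
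\sigma:=\sup_{x_1,\dots,x_6}\ \inf_s\ \max_{k}\ \xi(x_k,s).
\]
Moving the infima in $\vp$ to the front shows that $\sigma$ is a $\forall\exists$ sentence.

We use the following case of a theorem of Marcus, Spielman and Srivastava \cite[Theorem 1.1]{MSS}. On a set of any even size $m\ge4$ there are three perfect matchings whose union, as a multigraph, has second largest adjacency eigenvalue at most $2\sqrt2$. By the Rayleigh quotient bound, the number of its edges that leave a set $S$ is at least
\begin{equation}\label{eq:expansion}
(3-2\sqrt2)\,|S|\,(m-|S|)/m.
\end{equation}

\begin{thm}\label{thm:bjorner}
We have $\sigma=0$ in $\Pi_\infty$, while $\sigma\ge10^{-6}$ in $P_n$ for all large $n$. Consequently $\Pi_\infty$ is not a model of $\TF$.
\end{thm}

\begin{proof}
Let $x_1,\dots,x_6\in\Pi_n$, and let $s=1^{(0)}\in\Pi_{2n}$, whose nontrivial block is $\{0,2,\dots,2n\}$. By \eqref{eq:core}, $s$ is modular in $\Pi_\infty$. Moreover $x_k+s=1^{(0)}+x_k^{(1)}$ has normalized rank $(1+|x_k|)/2$. Thus $\xi(x_k,s)=0$ for each $k$. By density, $\sigma=0$ in $\Pi_\infty$.

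Now let $n$ be large, $L=1000$ and $\eta=10^{-6}$. Let $(u,v)$ be an $L$-grid in $P_n$. Let $e_1,e_2,e_3\in P_n$ be matchings satisfying \eqref{eq:expansion} on the first $2\lfloor n/2\rfloor$ points, with the last point a singleton if $n$ is odd. Suppose that some $s\in P_n$ has
\[
\xi(x,s)\le\eta\quad\text{for all }x\in\{0,u,v,e_1,e_2,e_3\}.
\]
By Theorem \ref{thm:grid} there is a nonempty $S$ with $d(s,s_S)\le2/L+2(L+4)\eta=0.004008$. Hence each of these six partitions satisfies
\begin{equation}\label{eq:half}
\bigl|\,2|x+s_S|-|x|-1\bigr|\le\tau:=0.0081.
\end{equation}

Put $\rho=|S|/n$. The error terms below are uniform in $S$. Taking $x=0$ in \eqref{eq:half} gives $|2\rho-1|\le\tau+o(1)$. Let $\partial_k$ be the number of pairs of $e_k$ with exactly one point in $S$. Then $2i(e_k,S)=|S|+\partial_k+O(1)$ and $|e_k|=1/2+o(1)$, so by \eqref{eq:join}
\[
2|e_k+s_S|-|e_k|-1=\rho-\frac12+\frac{\partial_k}{n}+o(1).
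\]
Thus $\partial_k/n\le3\tau/2+o(1)$. Summing over $k$ and using \eqref{eq:expansion}, we get
\[
(3-2\sqrt2)\,\frac{1-\tau^2}{4}\le\frac{9\tau}{2}+o(1).
\]
The left side exceeds $0.042$, and $9\tau/2<0.037$. This is a contradiction for large $n$, so $\sigma\ge\eta$ in $P_n$. By Lemma \ref{lem:transfer}, the same bound holds in every infinite model of $\TF$.
\end{proof}

\begin{remark}
With $\kappa_N$ as in \eqref{eq:kappa} and $N$ large, $\min\{10^{-6}\dminus\sigma,\kappa_N\}$ is an $\exists\forall$ sentence of $\TF$ that fails in $\Pi_\infty$. Every $\forall\exists$ sentence of $\TF$ holds in $\Pi_\infty$ \cite[Proposition 6.43]{CS}. So this quantifier complexity is the least possible, and $\TF$ has no $\forall\exists$ axiomatization.
\end{remark}

\section{Connections with Universal Sofic Groups}\label{sec:sofic}

Let $\cc U$ be an ultrafilter on any index set, and let $n_i\ge2$ be integers with $\lim_{\cc U}n_i=\infty$. These data give three metric ultraproducts:
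\[
\cc P=\prod_{\cc U}P_{n_i},\qquad \fk B=\prod_{\cc U}2^{[[n_i]]},\qquad G=\prod_{\cc U}\Sym(n_i).
\]
Here $\fk B$ is an atomless probability algebra, whose measure $\nu$ is the limit of the normalized counting measures. The group $G$ is formed using the normalized Hamming metrics, and is called a \emph{universal sofic group}. A second set of data gives $\cc P',\fk B',\nu',G'$.

As in \cite[Proposition 6.11]{CS}, we identify $\fk B$ with $\mu(\cc P)$ by $(S_i)\mapsto(s_{S_i})$. This map is isometric and preserves joins by \eqref{eq:join}, and it is onto by Theorem \ref{thm:nine}.

The group $G$ acts on $\fk B$ by measure-preserving automorphisms. For $g=(g_i)$, let $\supp g\in\fk B$ be represented by the sets of points moved by $g_i$, so that $d(g,1)=\nu(\supp g)$. Each of these sets splits into three parts, each disjoint from its image under $g_i$. It follows that $\supp g$ is the least $a\in\fk B$ such that $g$ fixes every element disjoint from $a$. Thus supports are determined by the action, and we may regard $G$ as a group of automorphisms of $\fk B$.

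Call $x\in\cc P$ a \emph{matching} if it has selectors $s,t$ with $s+t=1$. This notion is preserved by isomorphisms.

\begin{lem}\label{lem:matching}
An element $x\in\cc P$ is a matching if and only if it is represented by partitions $x_i$ whose blocks have at most two points. In that case, let $\iota\in G$ be represented by the permutations $\iota_i$ whose orbits are the blocks of $x_i$. Then for each $b\in\fk B$, the largest modular element below $x+b$ is $b\cup\iota b$.
\end{lem}

\begin{proof}
If all blocks of $x_i$ have at most two points, then two transversals cover $[[n_i]]$, so $x$ is a matching. Conversely, let $x=(x_i)$ have selectors $s,t$ with $s+t=1$. By Lemma \ref{lem:selector-distance} in $P_{n_i}$, we can represent $s$ and $t$ by transversals $S_i$ and $T_i$ of $x_i$. Their union misses $o(n_i)$ points along $\cc U$. Splitting those points off as singletons does not change $x$, and leaves blocks with at most two points.

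Let $b=(B_i)$ and $\bar B_i=B_i\cup\iota_iB_i$. Then $x_i+s_{B_i}=x_i+s_{\bar B_i}$, so $b\cup\iota b\le x+b$. The blocks of $x_i+s_{B_i}$ outside $\bar B_i$ have at most two points. For any $c=(C_i)\in\fk B$, equation \eqref{eq:join} therefore gives
\[
r(x_i+s_{B_i}+s_{C_i})-r(x_i+s_{B_i})\ge\tfrac12|C_i\setminus\bar B_i|-1.
\]
Hence $c\le x+b$ implies $c\le b\cup\iota b$.
\end{proof}

We also need Fremlin's form \cite[384D]{Fremlin} of Dye's reconstruction theorem \cite{Dye}. A group of automorphisms of a Boolean algebra has \emph{many involutions} if every nonzero element of the algebra supports an element of order two. If two groups with many involutions act faithfully on Dedekind complete Boolean algebras, then every isomorphism between the groups is conjugation by an isomorphism of the algebras. These hypotheses hold for $G$ acting on $\fk B$.

\begin{thm}\label{thm:sofic}
The following are equivalent.
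\begin{enumerate}
\item $\cc P$ and $\cc P'$ are isomorphic as metric lattices.
\item $G$ and $G'$ are isometrically isomorphic.
\item $G$ and $G'$ are isomorphic as abstract groups.
\end{enumerate}
Moreover, $\cc P$ and $\cc P'$ are elementarily equivalent if and only if the metric groups $G$ and $G'$ are.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). An isomorphism $\Theta:\cc P\to\cc P'$ restricts to a measure-preserving isomorphism $\theta:\fk B\to\fk B'$. Let $\iota\in G$ be represented by permutations of order at most two, and let $x$ be the corresponding matching. Then $\Theta(x)$ is a matching, and Lemma \ref{lem:matching} associates to it an element $\iota'\in G'$. By the same lemma, the measure-preserving automorphism $j=\theta\iota\theta^{-1}$ satisfies
\[
b\cup jb=b\cup\iota'b\qquad(b\in\fk B').
\]
Partition the unit of $\fk B'$ into $f$, $c$ and $\iota'c$, where $f$ is the complement of $\supp\iota'$. If $b\le f$, the equation gives $jb\le b=\iota'b$. If $b\le c$ or $b\le\iota'c$, then $\iota'b$ is disjoint from $b$, and the equation gives $\iota'b\le jb$. In each case $jb=\iota'b$, because the two elements have equal measure. Hence $j=\iota'$.

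Every permutation is a product of two permutations of order at most two. So $\theta G\theta^{-1}\subseteq G'$, and equality holds by symmetry. Conjugation by $\theta$ preserves the measures of supports, so it is an isometry.

The implication (2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Let $\alpha:G\to G'$ be an isomorphism. By the reconstruction theorem, $\alpha(g)=\theta g\theta^{-1}$ for some Boolean isomorphism $\theta:\fk B\to\fk B'$. The finitely additive probability $\nu'\circ\theta$ is $G$-invariant, and elements of equal $\nu$-measure lie in one $G$-orbit. Partitioning the unit into pieces of equal measure shows that $\nu'\circ\theta$ agrees with $\nu$ on elements of rational measure. By monotonicity it agrees everywhere. Also $\supp\alpha(g)=\theta(\supp g)$.

For $g=(g_i)\in G$, let $o(g)\in\cc P$ be represented by the orbit partitions of the $g_i$. Changing a permutation at $k$ points moves its orbit partition by at most $2k/(n_i-1)$. So $o:G\to\cc P$ is well defined, and it is clearly onto. We claim that
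\begin{equation}\label{eq:orbit}
|o(g)+o(h)|=|o(\alpha(g))+o(\alpha(h))|\qquad(g,h\in G).
\end{equation}
Let $O_i(p)$ be the orbit of $p$ under $\langle g_i,h_i\rangle$. Counting orbits in the usual way (compare the rank function of a graphing in \cite{Lovasz}), we have
\[
1-|o(g)+o(h)|=\lim_{\cc U}\frac1{n_i}\sum_{p\in[[n_i]]}\frac1{|O_i(p)|}.
\]
Replace $O_i(p)$ by the set of images of $p$ under words of length at most $k$ in $g_i^{\pm1},h_i^{\pm1}$. This set is either the whole orbit or has more than $k$ points, so the right side changes by at most $1/k$. Its size depends only on which words of length at most $2k$ fix $p$. Therefore $|o(g)+o(h)|$ is determined by the measures of finite Boolean combinations of the supports of words in $g$ and $h$. These measures are preserved by $\theta$, which proves \eqref{eq:orbit}.

By \eqref{eq:orbit}, including the case $g=h$, the rule $o(g)\mapsto o(\alpha(g))$ defines a surjective isometry $\cc P\to\cc P'$. Since $x\le y$ is equivalent to $|x+y|=|y|$, it is an order isomorphism. This proves (1).

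For the last assertion, recall that metric structures are elementarily equivalent if and only if they have isomorphic ultrapowers \cite[Theorem 5.7]{BBHU}. The ultrapowers of $\cc P$ and $G$ by a common ultrafilter are again the lattice and group attached to one set of data, namely that given by the product ultrafilter. So the equivalence of (1) and (2) applies to them.
\end{proof}

Alekseev and Thom proved that there are $2^{\aleph_0}$ nonprincipal ultrafilters $\cc U$ on $\mathbb N$ for which the metric groups $\prod_{\cc U}\Sym(n)$ have pairwise distinct continuous theories. See \cite[Theorem 5.6 and Remark 5.7]{AT1}, and the proof of Theorem A in \cite{AT2}, where the result is used in this form. Only the following corollary depends on it.

\begin{cor}\label{cor:count}
There are $2^{\aleph_0}$ infinite pseudofinite partition lattices no two of which are elementarily equivalent. In particular, there is a sentence whose values in $P_n$ do not converge, and $\TF$ has exactly $2^{\aleph_0}$ models of density character $\aleph_0$ up to isomorphism.
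\end{cor}

\begin{proof}
By Theorem \ref{thm:sofic}, the ultrafilters just described give lattices $\prod_{\cc U}P_n$ with pairwise distinct theories. By \L{}o\'s' theorem, some sentence then has no limit along $(P_n)$. Each of these theories has a separable model by the L\"owenheim--Skolem theorem, and that model is infinite. Conversely, a separable model is determined by a countable dense substructure, so there are at most $2^{\aleph_0}$ of them.
\end{proof}

\section{Further Directions and Questions}

Theorem \ref{thm:selectors} settles the constants for selectors. For modularity, the proof of Theorem \ref{thm:nine} uses test partitions built from very small pieces, and larger expanding pieces may do better.

\begin{question}
What is the least $C$ such that $d(x,\Sg_n)\le C\,\psi(x)$ for all $n$ and all $x\in P_n$?
\end{question}

Proposition \ref{prop:no-finite} shows that a linear estimate needs an unbounded number of fixed tests.

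\begin{question}
For a fixed large $C$, how fast must $K$ grow with $n$ if some $x_1,\dots,x_K\in P_n$ satisfy $d(y,\Sg_n)\le C\sum_k\vp(x_k,y)$ for every $y\in P_n$?
\end{question}

Finally, the values of a universal sentence in $P_n$ converge to its value in $\Pi_\infty$, since $P_m$ embeds almost isometrically in $P_n$ for $n\gg m$. By Corollary \ref{cor:count}, convergence fails for some more complicated sentence.

\begin{question}
Do the values of every $\forall\exists$ sentence in $P_n$ converge?
\end{question}

\end{document}
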